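\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\HTvD}{HTvD}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dist}{dist}

\title{The Tverberg Number of Hyperplane Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many hyperplanes in $\R^d$ guarantee a partition into $r$ parts and a point with positive regression depth in every part? Schnider and Sober\'on gave the bound $r(d+1)-d$, which is the number in Tverberg's theorem for points. We show that the exact answer is $r(d+1)-d^2$ when $r$ is sufficiently large in terms of $d$, and that $r(d+1)-\binom{d+1}{2}$ hyperplanes suffice for every $r>d$. As a consequence, we get the optimal centerpoint theorem for regression depth in large arrangements. Along the way we prove Karasev's dual Tverberg conjecture for every number of parts.
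\end{abstract}

\section{Introduction}

Tverberg's theorem \cite{Tve} says that any $(r-1)(d+1)+1$ points in $\R^d$ can be split into $r$ parts whose convex hulls meet, and a count of dimensions shows that this is best possible. When the data are hyperplanes, the role of the convex hull is played by regression depth, a notion due to Rousseeuw and Hubert \cite{RH1,RH2}. An arrangement is a finite family of hyperplanes, with repetitions allowed.

\begin{definition}
The regression depth $\RD(A,q)$ of a point $q$ in an arrangement $A$ is the minimum, over all closed rays starting at $q$, of the number of hyperplanes of $A$ that meet the ray or are parallel to it.
\end{definition}

\begin{definition}
The hyperplane Tverberg depth $\HTvD(A,q)$ is the largest number of disjoint subfamilies $B\subseteq A$ with $\RD(B,q)\ge1$. We write $N(r,d)$ for the least $n$ such that every arrangement of at least $n$ hyperplanes in $\R^d$ has a point of hyperplane Tverberg depth at least $r$.
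\end{definition}

Clearly $\HTvD\le\RD$. Amenta, Bern, Eppstein, and Teng \cite{ABET} and Mizera \cite{Miz} showed that $n$ hyperplanes always have a point of regression depth at least $n/(d+1)$. Rousseeuw and Hubert conjectured that $N(r,d)\le r(d+1)-d$ and proved it in the plane \cite{RH1}. Results for prime powers $r$ are due to Karasev \cite{Kar08,Kar11} and to Karasev and Matschke \cite{KM}, and the bound for all $r$ is the main theorem of Schnider and Sober\'on \cite{SS}. A version with tolerance was recently found by Lopez and Sober\'on \cite{LS}. We know of no earlier improvement of the bound itself. Our main result improves it for all $r\ge3$ and $d\ge2$, and determines $N(r,d)$ for large $r$.

\begin{theorem}\label{thm:main}
For all positive integers $r,d$ we have $N(r,d)\le\sum_{i=0}^d\max(r-i,0)$. For $r>d$ we have
\[
r(d+1)-d^2\ \le\ N(r,d)\ \le\ r(d+1)-\binom{d+1}{2}.
\]
Moreover, there is $r_0(d)$ such that $N(r,d)=r(d+1)-d^2$ for all $r\ge r_0(d)$.
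\end{theorem}

Some lower bound on $r$ beyond $r>d$ is needed for the last statement, as $N(3,2)=6$. We do not determine $N(r,d)$ for all $r<r_0(d)$. The example behind the lower bound also limits regression depth, so we obtain the exact centerpoint theorem for large arrangements.

\begin{corollary}\label{cor:center}
For $n\ge n_0(d)$, every arrangement of $n$ hyperplanes in $\R^d$ has a point $q$ with $\RD(A,q)\ge\HTvD(A,q)\ge\lfloor (n+d^2)/(d+1)\rfloor$. The bound is best possible for both measures.
\end{corollary}

An arrangement is in \emph{general position} if any $d$ of its hyperplanes meet in a single point, called a \emph{vertex}, and no $d+1$ have a common point. Any $d+1$ of them then bound a simplex. Theorem \ref{thm:main} comes from the following statement, in which the $d$ hyperplanes through a vertex serve as $d$ additional parts.

\begin{theorem}\label{thm:vertex}
Let $A$ consist of $k(d+1)+m$ hyperplanes in general position in $\R^d$, where $k\ge1$. Assume that
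\begin{enumerate}
\item[(a)] $m=\binom{d+1}{2}$, or
\item[(b)] $m=d$ and $k\ge k_0(d)$.
\end{enumerate}
Then some vertex of $A$ lies in the interior of $k$ simplices bounded by pairwise disjoint subfamilies of $A$.
\end{theorem}

In case (b) every hyperplane is used. Our method also settles the dual Tverberg conjecture of Karasev \cite[Conjecture 1]{Kar08}, who proved it in the plane and for prime powers $r$.

\begin{theorem}\label{thm:karasev}
For all positive integers $r,d$, any $r(d+1)$ hyperplanes in general position in $\R^d$ can be split into $r$ groups of $d+1$ whose simplices have a common interior point.
\end{theorem}

The proofs do not rely on the Tverberg theorem of \cite{SS}. In Section \ref{sec:faces} we prove Theorems \ref{thm:karasev} and \ref{thm:vertex}(a) from Brouwer's fixed point theorem. No group action is involved, so prime powers play no role. The argument combines Sarkaria's linearization of Tverberg's theorem \cite{Sar}, the fixed point approach to the colorful Carath\'eodory theorem (see \cite{FZ}), and Karasev's idea of letting the query point move \cite{Kar08}. A different extension of Tverberg's theorem beyond prime powers was recently given by Avvakumov and Karasev \cite{AK}.

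Theorem \ref{thm:vertex}(b) occupies Sections \ref{sec:absorb} and \ref{sec:exact}. There we borrow the absorbing method of R\"odl, Ruci\'nski, and Szemer\'edi \cite{RRS}, in the lattice form developed by Keevash, Knox, and Mycroft \cite{KKM} and by Han \cite{Han}. In Section \ref{sec:value} we remove the general position assumption and prove the lower bound.

\section{Correspondence to vector configurations}

Throughout, $D=d+1$. Every hyperplane has two unit \emph{normals}, which we regard as labeled by that hyperplane. For a point $x$, let $U_x$ contain, for each hyperplane $h\in A$ missing $x$, the normal pointing from $x$ towards $h$. A ray in direction $z$ neither meets $h$ nor is parallel to it exactly when this normal has negative inner product with $z$. Hence $\RD(A,x)\ge1$ if and only if $x$ lies on a hyperplane or $0\in\conv U_x$. This is the duality of \cite[Section 2]{SS}.

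Until Section \ref{sec:value}, $A$ consists of $n\ge D$ hyperplanes in general position. Its faces are taken to be relatively open, and the closure of each face contains a vertex. The set $U_x$ depends only on the face $F$ containing $x$, and we also write $U_F$. We have
\begin{equation}\label{eq:faces}
|U_F|=n-d+\dim F,\qquad U_{F'}\subseteq U_F\quad\text{if }F'\subseteq\overline F .
\end{equation}

A set of normals is \emph{proper} if it contains at most one normal of each hyperplane. A \emph{circuit} is a proper set of $D$ normals with $0$ in its convex hull. The circuits in $U_x$ correspond to the simplices that contain $x$ in their interior. A \emph{matching} in a set $V$ is a family of disjoint circuits in $V$, and it is \emph{perfect} if it covers $V$.

\begin{lemma}\label{lem:exchange}
Let $V$ be a proper set.
\begin{enumerate}
\item[(i)] We have $0\in\conv V$ if and only if $V$ contains a circuit.
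\item[(ii)] For every circuit $\sigma$ and every vector $y$ there is $u\in\sigma$ with $-y\in\cone(\sigma\setminus u)$. If $y\notin\sigma$ is a normal and $\sigma\cup y$ is proper, then $y$ can \emph{replace} $u$, that is, $(\sigma\setminus u)\cup y$ is a circuit.
\item[(iii)] Any two circuits in $V$ are connected by a sequence of such replacements within $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any $d$ normals in $V$ are linearly independent. With Carath\'eodory's theorem this gives (i), and it shows that $0$ is interior to the convex hull of any circuit, which gives (ii). It also shows that the circuits in $V$ are the supports of the vertices of the polytope $\{w\ge0:\sum_{u\in V} w_u=1,\ \sum_{u\in V} w_uu=0\}$, and that adjacent vertices differ by one replacement. The graph of a polytope is connected, so (iii) follows.
\end{proof}

\section{A first bound: Tverberg partitions along the faces}\label{sec:faces}

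Fix a convex polytope $K$ with all vertices of $A$ in its interior, and let $\mathcal K$ be the subdivision of $K$ cut out by $A$. If $e$ is a cell of a polytopal refinement of $\mathcal K$, then its relative interior lies in a single face $F$ of $A$, and we write $U_e=U_F$.

The following proposition is our main tool. Over a cell of dimension $j$ it asks for $j$ more vectors than Tverberg's theorem does.

\begin{proposition}\label{prop:faces}
Let $k\ge1$. Suppose that every cell $e$ of a polytopal refinement of $\mathcal K$ is assigned a set $V_e\subseteq U_e$, such that $V_{e'}\subseteq V_e$ for $e'\subseteq e$ and
\[
|V_e|\ge(k-1)D+1+\dim e .
\]
Then some $V_e$ contains $k$ disjoint circuits.
\end{proposition}

\begin{proof}
Let $\mathcal L=\{(z_1,\dots,z_k)\in(\R^D)^k:\sum z_j=0\}$, a space of dimension $(k-1)D$. Fix a polytope $Q\subseteq\mathcal L$ with $0$ in its interior, and triangulate it with simplices of diameter at most $\varepsilon$. For a simplex $\sigma$ of $Q$ and a normal $u$, the set
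\[
S(u,\sigma)=\{j:\ip{(u,1)}{z_j}\ge0\text{ for some }z\in\sigma\}
\]
is nonempty because $\sum z_j=0$. Let $\Delta(e,\sigma)$ be the join, over $u\in V_e$, of the discrete sets $\{u\}\times S(u,\sigma)$. This complex grows with $e$ and $\sigma$. It is $(|V_e|-2)$-connected, and $\dim(e\times\sigma)\le|V_e|-1$. By induction over the skeleta, there is therefore a continuous map on $K\times Q$ that sends every cell $e\times\sigma$ into $\Delta(e,\sigma)$.

Write its value at $(x,z)$ as a probability vector $(w_{u,j})$. For each $u$, at most one $w_{u,j}$ is positive. Put
\[
y=\sum_{u,j}w_{u,j}u,\qquad y_j=\sum_uw_{u,j}(u,1),
\]
and let $p$ be the orthogonal projection of $(y_1,\dots,y_k)$ to $\mathcal L$. Apply Brouwer's theorem to the map that sends $(x,z)$ to the point of $K\times Q$ nearest to $(x+y,z-p)$. At a fixed point we have
\begin{equation}\label{eq:vi}
\ip{y}{x'-x}\le0\quad(x'\in K),\qquad\ip{p}{z'-z}\ge0\quad(z'\in Q).
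\end{equation}
Let $e$ be the cell with $x$ in its relative interior. Only normals in $V_e\subseteq U_x$ have positive weight.

We claim that $y=0$. Let $h_u$ be the hyperplane of $u$. The function $f=\sum w_{u,j}\dist(\cdot,h_u)$ is nonnegative and affine on each face of $A$, so it attains its minimum over $\R^d$ at a vertex $v$. It is convex and has gradient $-y$ at $x$. Thus $0\ge f(v)-f(x)\ge-\ip{y}{v-x}$. If $y\neq0$, then $x'=v+\delta y$ lies in $K$ for small $\delta>0$ and violates \eqref{eq:vi}. This proves the claim.

Next, the definition of $S(u,\sigma)$ gives $\ip pz=\sum w_{u,j}\ip{(u,1)}{z_j}\ge-2\varepsilon$. By \eqref{eq:vi}, $\ip p{z'}\ge-2\varepsilon$ for all $z'\in Q$, so $p\to0$ as $\varepsilon\to0$. Pass to a subsequence along which $e$ is constant and the weights converge. In the limit $y=0$ and $y_1=\dots=y_k$, so $y_j=(0,1/k)$ for every $j$. The $k$ disjoint sets $\{u:w_{u,j}>0\}\subseteq V_e$ thus have $0$ in their convex hulls, and each contains a circuit.
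\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:karasev}]
Take $V_e=U_e$ for the cells of $\mathcal K$. By \eqref{eq:faces}, $|U_e|\ge rD-d+\dim e$, so Proposition \ref{prop:faces} applies with $k=r$.
\end{proof}

To reach a vertex, we keep the hyperplanes through nearby vertices out of the sets $V_e$.

\begin{proof}[Proof of Theorem \ref{thm:vertex}(a)]
For every face $F$ of $A$ fix a vertex $v(F)\in\overline F$. Let $\sigma$ be a $j$-simplex of the barycentric subdivision of $\mathcal K$. Its vertices lie in faces $F_0,\dots,F_j$ of $A$, not necessarily distinct, with $F_i\subseteq\overline{F_{i+1}}$. Let $I(\sigma)$ be the set of hyperplanes through at least one $v(F_i)$. There are $d$ hyperplanes through $v(F_0)$. Of those through $v(F_i)$, all but $\dim F_i$ contain $F_i$ and hence $v(F_0)$. Distinct faces in the chain have distinct dimensions, so
\[
|I(\sigma)|\le d+\sum_{i=d-j+1}^{d}i=d+\binom{d+1}2-\binom{d-j+1}2\le\binom{d+1}2+j .
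\]

A simplex $e$ of the second barycentric subdivision is a chain of such simplices. If $\sigma$ is the smallest member of the chain, then $\dim e\le d-\dim\sigma$. Let $V_e$ consist of the normals in $U_e$ whose hyperplanes are not in $I(\sigma)$. These sets grow with $e$. The vertex $v=v(F_0)$ associated with $\sigma$ satisfies $V_e\subseteq U_v\subseteq U_e$, and
\[
|V_e|=n-|I(\sigma)|\ge kD-\dim\sigma\ge(k-1)D+1+\dim e .
\]
By Proposition \ref{prop:faces}, one of these sets $U_v$ contains $k$ disjoint circuits.
\end{proof}

\section{Absorbing matchings}\label{sec:absorb}

In this section we find a point at which colors are the only obstruction to a perfect matching. From now on, the constants in $O(\cdot)$ depend on $d$ alone. Given a coloring of all normals of $A$ with $s$ colors, the \emph{color vector} $\chi(W)\in\Z^s$ counts the normals of each color in a set $W$.

\begin{lemma}\label{lem:absorber}
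For all positive integers $L,t_0$ there is $T=T(d,L,t_0)$ with the following property. Let $V$ be a proper set that contains $T$ disjoint circuits. Then there are an integer $t\in[t_0,T]$, a set $H\subseteq V$ with $|H|\le t$, a coloring of all normals with $s\le D$ colors, a vector $c\in\Z_{>0}^s$, and a matching $R$ of at most $T$ circuits in $V$, such that
\begin{enumerate}
\item[(i)] every circuit in $V\setminus H$ has color vector $c$;
\item[(ii)] every proper set $W$ with $|W\triangle\bigcup R|\le Lt$ and $\chi(W)\in\Z c$ has a perfect matching.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{pattern} is a vector in $\Z_{\ge0}^D$ with coordinate sum $D$. Let $p$ be the number of patterns. Choose integers $t_0<t_1<\dots<t_{p+1}<M<T$, each sufficiently large in terms of $d$, $L$ and its predecessor.

\emph{Types.} By the colorful Carath\'eodory theorem \cite{Bar}, from any $D$ disjoint circuits we can pick one element each to form a circuit. So the $DT$ normals in our $T$ circuits contain at least $\binom TD$ circuits, a proportion of all $D$-subsets that is bounded below in terms of $d$. By a theorem of Erd\H os \cite{Erd}, a sufficiently large $D$-uniform hypergraph of given positive density contains a complete $D$-partite hypergraph with parts of size $M$. We obtain disjoint sets $E_1,\dots,E_D\subseteq V$ of size $M$ all of whose transversals are circuits. (This is a weak form of the bounds on enclosing depth in \cite{Sch}.)

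Split their union into $M$ disjoint transversals, which we call \emph{hosts}. By Lemma \ref{lem:exchange}(ii), every normal $y$ of $A$ can be given a \emph{type} $j$ such that $y$ can replace the element of $E_j$ in at least $(M-1)/D$ hosts. The elements of $E_j$ get type $j$. The pattern of a circuit is the vector counting its types. Hosts have pattern $\one=(1,\dots,1)$.

\emph{Colors.} For each pattern $\mu$, take a largest family of disjoint circuits in $V$ with pattern $\mu$. For some $i\le p$, none of these families has its size in $[t_i,t_{i+1})$. Call $\mu$ \emph{frequent} if its family has size at least $t_{i+1}$. Let $H$ be the union of the circuits in the other families, and put $t=pDt_i$. Then $|H|\le t$, and every circuit in $V\setminus H$ has a frequent pattern.

Let $\Lambda\subseteq\Z^D$ be the group generated by the vectors $\mu-\one$ with $\mu$ frequent. Give types $a$ and $b$ the same color if and only if $\e_a-\e_b\in\Lambda$, and color each normal by its type. If two circuits in $V\setminus H$ differ by one replacement, their patterns differ by an element of $\Lambda$, so the two exchanged normals have the same color. By Lemma \ref{lem:exchange}(iii), all circuits in $V\setminus H$ have the same color vector $c$. Every frequent pattern, including $\one$, occurs in $V\setminus H$. So all circuits with frequent patterns have color vector $c$, and $c$ counts the types of each color.

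\emph{The matching.} There are only finitely many possibilities for the generators of $\Lambda$. Hence there is an integer $C_0=C_0(d)$ such that each $\xi\in\Lambda$ can be written as $\sum a_\mu(\mu-\one)$, summed over frequent $\mu$, with integers $|a_\mu|\le C_0\|\xi\|_1$. Put $q=(2C_0D+1)Lt$. Greedily choose $2q$ circuits of each frequent pattern, all disjoint, and discard the hosts that they meet.

Put $q$ circuits of each pattern into $R$. \emph{Scatter} the others: each of their elements replaces the element of its own type in a separate host, and these modified hosts go into $R$. Finally, add all unused hosts to $R$.

\emph{Absorption.} Let $W$ be as in (ii). Keep the circuits of $R$ that lie in $W$, which are all but at most $Lt$, and let $W_0$ be the uncovered part of $W$. Then $|W_0|\le DLt$ and $\chi(W_0)=\lambda c$ for an integer $\lambda$. Subtracting $\lambda\one$ from the vector counting the types in $W_0$ gives a vector $\xi$ with zero sum over each color. So $\xi\in\Lambda$, and $\xi=\sum a_\mu(\mu-\one)$ with $|a_\mu|\le q-Lt$.

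If $a_\mu<0$, dissolve $|a_\mu|$ unscattered circuits of pattern $\mu$ into $W_0$. If $a_\mu>0$, take $a_\mu$ scattered circuits of pattern $\mu$ whose hosts were all kept, reassemble them, and move the other elements of their hosts to $W_0$. After these changes, $W_0$ has $O(Lt)$ elements and equally many of each type. Let each of them replace the element of its type in a separate unmodified host that was kept. This is possible because $M$ is large. Equally many elements are released from each $E_j$, and they form transversals. All of $W$ is now matched.
\end{proof}

The matching $R$ depends on the face we start from. We now let it vary gradually over $K$ and protect it while applying Proposition \ref{prop:faces}.

\begin{proposition}\label{prop:base}
For every positive integer $L$ there is $T^*=T^*(d,L)$ such that the following holds when $n=kD+d$ and $k$ is sufficiently large in terms of $d$ and $L$. There are a point $o$ on no hyperplane, an integer $t\in[1,T^*]$, a set $H\subseteq U:=U_o$ with $|H|=O(t)$, a coloring of all normals with $s\le D$ colors, and a vector $c\in\Z_{>0}^s$, such that
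\begin{enumerate}
\item[(a)] $U\setminus H$ contains $k-O(t)$ disjoint circuits;
\item[(b)] every circuit in $U\setminus H$ has color vector $c$;
\item[(c)] every proper set $W$ with $|W\triangle U|\le Lt$ and $\chi(W)\in\Z c$ has a perfect matching.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L'$ be $L$ times a large integer depending only on $d$. Define $\ell_0,\dots,\ell_{2d+1}$ recursively. With $\eta_i=1+D\sum_{j<i}\ell_j$, put $\ell_i=T(d,L',\eta_i)$ for $i\le d$, and $\ell_i=S+\eta_i$ for $i>d$, where $S=\ell_0+\dots+\ell_d$. We take $T^*=S$.

Every $j$-dimensional cell $e$ of $\mathcal K$ gets two lists, with indices $j$ and $j+D$. A list with index $i$ consists of $\ell_i$ disjoint sets of $D$ hyperplanes. Call $e$ \emph{rich} if $U_e$ contains $k/2$ disjoint circuits. In that case we choose the members of both lists to be circuits in $U_e$, and we let list $j$ include the matching $R_e$ that Lemma \ref{lem:absorber} gives for $V=U_e$ with parameters $L',\eta_j$. The lists of the other cells are arbitrary.

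Using the barycentric subdivision, write $x\in K$ as a convex combination of the barycenters of a chain of cells $e_0\subset\dots\subset e_d$ of $\mathcal K$, with coefficients $\beta_j(x)$. The \emph{candidates} at $x$ are the first $\lfloor\ell_i\min(1,D\beta_j(x))\rfloor$ members of list $i$ of $e_j$, for all $j$ and $i\in\{j,j+D\}$. Discard each candidate that meets a candidate with a smaller list index. Fewer than $\eta_i$ are discarded from list $i$. Some $\beta_j(x)$ is at least $1/D$, so at least $S$ candidates survive in list $j+D$ alone. Let $R(x)$ consist of the first $S$ survivors, ordered by list index and then by position. Its members are disjoint, and it contains all survivors from the lists $0,\dots,d$.

Refine the barycentric subdivision so finely that, on each simplex, the number of candidates from each list varies by at most one. A candidate meets at most $D$ members of any list. Hence $R(x)$ and $R(x')$ differ in $O(1)$ members when $x,x'$ lie in a common simplex $e$. Let $V_e$ consist of the normals in $U_e$ whose hyperplane is uncovered by $R(x)$ for at least one vertex $x$ of $e$. These sets grow with $e$, and $|V_e|\ge n-d-DS=(k-S)D$. By Proposition \ref{prop:faces}, some $V_e$ contains $k-S$ disjoint circuits.

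Fix a vertex $x$ of this simplex $e$, and a point $o$ on no hyperplane with $U=U_o\supseteq U_e$. Only $O(1)$ of the $k-S$ circuits meet a member of $R(x)$. If $\beta_j(x)>0$, then $U_{e_j}$ is a subset of $U_e$ that omits at most $d$ normals, so $e_j$ is rich. The members of $R(x)$ are therefore circuits in $U$. Together we obtain a matching $\mathcal M\supseteq R(x)$ of $k-O(1)$ circuits in $U$.

Choose $j$ with $\beta_j(x)\ge1/D$. Take $t$, $H$, the coloring and $c$ from the application of Lemma \ref{lem:absorber} to $U_{e_j}$, and add to $H$ the at most $d$ normals of $U\setminus U_{e_j}$. Then (a) and (b) hold. Moreover, $\mathcal M$ contains all but fewer than $\eta_j\le t$ circuits of $R_{e_j}$. Given $W$ as in (c), remove from it the circuits of $\mathcal M\setminus R_{e_j}$ that lie in $W\setminus H$. The remainder has its color vector in $\Z c$ and differs from $\bigcup R_{e_j}$ in $O(Lt)$ normals. By the choice of $L'$ it has a perfect matching.
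\end{proof}

\section{A second bound: the exact count for many parts}\label{sec:exact}

In this section we prove Theorem \ref{thm:vertex}(b) by moving from $o$ to a nearby vertex at which the colors can be balanced. We need a standard parametrized form of Brouwer's theorem, whose one-parameter version is due to Browder \cite{Bro}. Homology is reduced and has coefficients in $\Z_2$.

\begin{lemma}\label{lem:browder}
Let $\Sigma$ be a $j$-sphere, $Z$ a compact convex set in a Euclidean space, and $g:\Sigma\times Z\to Z$ a continuous map. Let $\Omega$ be an open neighborhood of $\{(\xi,z):g(\xi,z)=z\}$ in $\Sigma\times Z$. Then the projection $\Omega\to\Sigma$ is nonzero on $\widetilde H_j$.
\end{lemma}

\begin{proof}
Work in the affine hull of $Z$. Approximate $g$ by a smooth map $g'$ into the interior of $Z$ such that $0$ is a regular value of $z-g'(\xi,z)$. For a close approximation, the zero set is a closed $j$-manifold in $\Omega$. Its points over a regular value of the projection are the fixed points of a self-map of $Z$. They are nondegenerate, so their number is odd. Thus the fundamental class of this manifold maps to that of $\Sigma$.
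\end{proof}

Fix a large integer $C$ in terms of $d$, then a large $L$ in terms of $d$ and $C$, and then a large $k$. The constants in $O(\cdot)$ do not depend on these choices. Take the data of Proposition \ref{prop:base}, and put $\rho=Ct$ and $U^*=U\setminus H$. By (a) and (b),
\begin{equation}\label{eq:start}
\|\chi(U)-kc\|_1=O(t).
\end{equation}
We want a vertex $v$ such that $U_v$ has a perfect matching. If $s=1$, then by (c) any vertex in the closure of the face of $o$ will do. So let $s\ge2$.

Place the origin at $o$. The hyperplane of $u\in U$ has an equation $\ip ux=\delta_u$ with $\delta_u>0$. Let
\[
\Phi(x)=\{u\in U:\ip ux\ge\delta_u\}.
\]
Then $U_x$ arises from $U$ by reversing or deleting each normal in $\Phi(x)$. Let $\psi(x)$ be the $\rho$-th largest of the numbers $\ip ux/\delta_u$. By (a), $\psi(x)>0$ for $x\ne0$. So $B=\{x:\psi(x)\le1\}$ is compact and star-shaped, and it is a union of closed faces of $A$. We have $|\Phi(x)|<\rho+d$ on $B$, and $|\Phi(x)|\ge\rho$ if $\psi(x)=1$.

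Circuits in $U_x$ with a color vector other than $c$ can be used to change the balance of colors. A \emph{kind} is a sequence $\gamma=(\gamma_0,\dots,\gamma_l)$, with $l\ge1$, of distinct vectors in $\Z_{\ge0}^s$ such that $\gamma_0=c$ and all differences $\gamma_i-\gamma_{i-1}$ have the form $\e_a-\e_b$. We write $\gamma_*=\gamma_l$. There are $O(1)$ kinds. A \emph{gadget} of kind $\gamma$ is a set of at most $2D$ normals that contains, for each $i$, a circuit with color vector $\gamma_i$. Let $\alpha_\gamma(x)$ be the largest number of disjoint gadgets of kind $\gamma$ in $U_x$. By (b), every gadget contains a normal outside $U^*$, so $\alpha_\gamma(x)=O(\rho)$ on $B$.

The letter $J$ always denotes a nonempty proper subset of the colors. Let $X_J$ be the set of normals in $U^*$ whose color is not in $J$, and put
\[
Z_J=\{z\in\R^d:\ip uz<0\text{ for all }u\in X_J\}.
\]
These convex cones grow with $J$ and do not contain $0$. Call $\gamma$ a \emph{$J$-kind} if the coordinates of $c-\gamma_*$ outside $J$ are nonnegative and not all zero. Let $f_J(x)$ count the normals $u\in U^*$ with color in $J$ such that $-u$ belongs to $U_x$ and has color outside $J$. Put
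\[
\nu_J(x)=f_J(x)+\sum_{J\text{-kinds }\gamma}\alpha_\gamma(x).
\]
This measures how much of a surplus in the colors of $J$ can be passed to the other colors at $x$. It does not decrease when $U_x$ grows. The next lemma says that if it is small, then some direction in $Z_J$ leads back towards most of the crossed hyperplanes.

\begin{lemma}\label{lem:direction}
There are a constant $C_1=C_1(d)$ and continuous maps $g_J:B\to Z_J$ such that, for every $x\in B$, at most $C_1(\nu_J(x)+1)$ normals $u\in\Phi(x)\setminus H$ satisfy $\ip u{g_J(x)}\ge0$.
\end{lemma}

\begin{proof}
First fix $x$. For each $J$-kind choose a largest family of disjoint gadgets in $U_x$. By (a), there is a circuit $\sigma\subseteq U^*$ that avoids these gadgets and $\Phi(x)$. Let $G$ be the set of normals $-u\in U_x$ such that $u\in U^*$, both $u$ and $-u$ have colors in $J$, and $-u$ lies in no chosen gadget.

Every circuit $\sigma'\subseteq G\cup\sigma$ contains the nonempty set $\sigma\cap X_J$. Otherwise, connect $\sigma$ to $\sigma'$ by replacements within $\sigma\cup\sigma'$, and erase loops from the resulting sequence of color vectors. This shows that $\sigma\cup\sigma'$ is a gadget of a $J$-kind. It is disjoint from the chosen gadgets, contrary to their maximality.

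In particular, $G$ contains no circuit. By (b), neither does $X_J$. Suppose that $\cone G$ and $\cone X_J$ share a vector $y\ne0$, and choose $u\in\sigma$ with $-y\in\cone(\sigma\setminus u)$. If $u\in X_J$, then $G\cup(\sigma\setminus u)$ contains a circuit, which we have just excluded. If $u\notin X_J$, then $X_J\cup(\sigma\setminus u)$ contains a circuit. It has fewer normals with colors in $J$ than $\sigma$ has, contrary to (b).

Hence $0\notin\conv(G\cup-X_J)$, and some $z\in Z_J$ has positive inner product with all of $G$. If $u\in\Phi(x)\setminus H$ and $\ip uz\ge0$, then the hyperplane of $u$ contains $x$, or $u$ is counted by $f_J(x)$, or $-u$ lies in a chosen gadget. There are at most $d+2D\nu_J(x)$ such normals.

Choose such a $z$ at the barycenter of each face of $B$, and extend affinely over the barycentric subdivision. The value at $x$ is then a convex combination of at most $D$ values at points $x'$ with $\Phi(x)\subseteq\Phi(x')$ and $U_{x'}\subseteq U_x$. So $C_1=2D^2$ works.
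\end{proof}

We next record all ways of using gadgets in a cell complex. Consider the pairs $(J,\gamma)$ in which $\gamma$ is a $J$-kind. Let $N_0$ be their number, and put $\varepsilon=1/(2DN_0)$. Let $Y$ consist of all $(x,y)$ with $x\in B$ and $y=(y_{J,\gamma})\in\R_{\ge0}^{N_0}$ such that
\[
\lceil y_{J,\gamma}\rceil\le\varepsilon\,\alpha_\gamma(v)\quad\text{for all pairs $(J,\gamma)$ and all vertices $v$ of the face of $x$.}
\]
For $\gamma=(\gamma_0,\dots,\gamma_l)$, divide the axis of $y_{J,\gamma}$ into steps of length $1/l$. Then $Y$ is a polytopal complex whose cells are products $\overline F\times Q$ of a closed face and a box of this grid. It is contractible, since we can shrink $y$ to $0$ and $B$ is star-shaped.

At the grid points of the axis define
\[
\phi_\gamma(q+i/l)=q(c-\gamma_*)+(c-\gamma_i)\qquad(q\in\Z_{\ge0},\ 0\le i<l).
\]
Consecutive values differ by a vector $\e_a-\e_b$. To each cell we assign the integer vector
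\[
m(\overline F\times Q)=\chi(U_F)-kc+\sum_{(J,\gamma)}\max\phi_\gamma(y_{J,\gamma}),
\]
where the maximum is taken coordinatewise over the one or two grid values of $y_{J,\gamma}$ on $Q$. By \eqref{eq:faces}, $m$ does not decrease in any coordinate when the cell grows, and its coordinate sum is the dimension of the cell.

\begin{lemma}\label{lem:zero}
If $m$ vanishes at a vertex $(v,y)$ of $Y$, then $U_v$ has a perfect matching.
\end{lemma}

\begin{proof}
Go through the pairs $(J,\gamma)$ in order of increasing $\alpha_\gamma(v)$, and choose $\lceil y_{J,\gamma}\rceil$ gadgets of kind $\gamma$ in $U_v$, all disjoint. This is possible because the earlier choices cover at most $2D(N_0-1)\varepsilon\alpha_\gamma(v)$ normals. If $y_{J,\gamma}=q+i/l$, take a circuit with color vector $\gamma_*$ from each of $q$ of these gadgets. If $i>0$, take one with color vector $\gamma_i$ from the last gadget.

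Remove all these circuits from $U_v$. As $m(v,y)=0$, the remainder has its color vector in $\Z c$. It differs from $U$ in $O(\rho)$ normals, so by the choice of $L$ property (c) applies to it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vertex}(b)]
By Lemma \ref{lem:zero} we may assume that $m$ vanishes at no vertex of $Y$. Place the values of $m$ at the barycenters of the cells, and extend them affinely over the barycentric subdivision. Projecting orthogonally to the hyperplane $\R^s_0$ of vectors with sum zero gives a continuous map $\bar m:Y\to\R^s_0$. It varies by $O(1)$ on each cell, and
\begin{equation}\label{eq:mbar}
\bar m(x,y)=\chi(U_x)-kc+\sum_{(J,\gamma)}y_{J,\gamma}(c-\gamma_*)+O(1).
\end{equation}

\emph{The map $\bar m$ has no zero on the $(s-1)$-skeleton.} Consider a chain of cells in this skeleton, starting with a vertex. At the vertex, $m$ is a nonzero integer vector with sum zero, so one of its coordinates is at least $1$. That coordinate stays at least $1$ along the chain, while the sum is at most $s-1$. So no convex combination of these values has all coordinates equal.

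Let $Y'$ be the union of the closed cells on which $\bar m$ has no zero. It contains the $(s-1)$-skeleton of the contractible complex $Y$, so
\begin{equation}\label{eq:acyclic}
\widetilde H_{s-2}(Y')=0 .
\end{equation}
We will contradict this with a cycle lying over the boundary of $B$.

\emph{A family of boundary points.} Let $\Sigma\subset\R^s_0$ be the boundary of the simplex with vertices $\e_a-\one/s$. Its barycentric subdivision has a vertex $\one_J/|J|-\one/s$ for each $J$. For $\xi\in\Sigma$, let $\tau_J$ be its barycentric coordinates in this subdivision. The sets $J$ with $\tau_J>0$ form the \emph{chain of $\xi$}, and $\tau_J>1/s$ for at least one of them. Checking the vertices of the chain one at a time shows that
\begin{equation}\label{eq:chain}
\sum_{b\notin J}\xi_b<0\quad\text{for every $J$ in the chain of $\xi$.}
\end{equation}

Let $Z=\prod_J\conv g_J(B)$. For $\xi\in\Sigma$ and $z=(z_J)\in Z$ put
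\[
w=\sum_J\max(\tau_J-1/s,0)\,z_J,\qquad x=w/\psi(w)\in B .
\]
The vector $w$ is nonzero, since it lies in $Z_J$ for the largest $J$ in the chain. Let $\Omega\subseteq\Sigma\times Z$ be the set on which, for every $J$, at most $C_1(\nu_J(x)+1)$ normals $u\in\Phi(x)\setminus H$ satisfy $\ip u{z_J}\ge0$. This set is open, because a small change of $x$ can only shrink $\Phi(x)$ and enlarge $U_x$. By Lemma \ref{lem:direction}, it contains all $(\xi,z)$ with $z_J=g_J(x)$ for every $J$. By Lemma \ref{lem:browder}, the projection $\Omega\to\Sigma$ is nonzero on $\widetilde H_{s-2}$.

Interpolating $\alpha_\gamma$ affinely over the barycentric subdivision of $B$ gives a continuous function $\tilde\alpha_\gamma$ with $\alpha_\gamma-d\le\tilde\alpha_\gamma\le\alpha_\gamma$. Put
\[
y_{J,\gamma}=\min(1,s\tau_J)\cdot\max\bigl(\varepsilon(\tilde\alpha_\gamma(x)-d)-1,\,0\bigr).
\]
Every vertex $v$ of the face of $x$ has $\alpha_\gamma(v)\ge\alpha_\gamma(x)-d$, so $(x,y)\in Y$. We have defined a continuous map $\iota:\Omega\to Y$, $(\xi,z)\mapsto(x,y)$.

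\emph{An estimate on $\Omega$.} Fix $(\xi,z)\in\Omega$. For $J$ in the chain of $\xi$ put
\[
p_J=\min(1,s\tau_J)\,\nu_J(x),\qquad M_J=\sum_{b\notin J}\bar m(x,y)_b .
\]
Each $u\in\Phi(x)\setminus H$ has $\ip uw>0$. So $\ip u{z_J}>0$ for some $J$ with $\tau_J>1/s$, and we charge $u$ to one such $J$. By the definition of $\Omega$, at most $C_1(p_J+1)$ normals are charged to $J$. Since $\psi(x)=1$, this gives
\begin{equation}\label{eq:rho}
\rho\le|\Phi(x)|=O\Bigl(t+\sum_Jp_J\Bigr).
\end{equation}

We bound $M_J$ from below using \eqref{eq:mbar}. By \eqref{eq:start}, the term $\chi(U_x)-kc$ contributes at least $f_J(x)-|\Phi(x)\cap X_J|-O(t)$. A normal in $X_J$ can only be charged to a set $J'\supsetneq J$, because $z_{J'}\in Z_J$ for $J'\subseteq J$. The pairs $(J',\gamma)$ with $J'\subsetneq J$ contribute nonnegative amounts. Those with $J'=J$ contribute at least
\[
\sum_\gamma y_{J,\gamma}\ge\varepsilon\min(1,s\tau_J)\sum_{J\text{-kinds }\gamma}\alpha_\gamma(x)-O(1).
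\]
Those with a given $J'\supsetneq J$ contribute at least $-Dp_{J'}$, and sets outside the chain contribute nothing. Altogether,
\begin{equation}\label{eq:progress}
M_J\ge\varepsilon p_J-O\Bigl(t+\sum_{J'\supsetneq J}p_{J'}\Bigr).
\end{equation}

Let $C_2=C_2(d)$ exceed the variation of $\bar m$ on any cell, measured in the $\ell_1$-norm. Suppose that $M_J\le C_2$ for all $J$ in the chain. Going down the chain, \eqref{eq:progress} gives $p_J=O(t)$ for all $J$, and \eqref{eq:rho} gives $\rho=O(t)$. This is false for large $C$. Hence $M_J>C_2$ for some $J$ in the chain.

It follows that $\iota$ maps $\Omega$ into $Y'$. It also follows, by \eqref{eq:chain}, that the segment from $\bar m(x,y)$ to $-\xi$ avoids $0$. So $\bar m\circ\iota:\Omega\to\R^s_0\setminus\{0\}$ is homotopic to $(\xi,z)\mapsto-\xi$, and is therefore nonzero on $\widetilde H_{s-2}$. As it factors through $Y'$, this contradicts \eqref{eq:acyclic}.
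\end{proof}

\section{The Tverberg number of arbitrary arrangements}\label{sec:value}

When a degenerate arrangement is perturbed, the deep points may escape to infinity as the perturbation shrinks. We deal with this by perturbing one hyperplane at a time.

\begin{lemma}\label{lem:perturb}
Suppose that every arrangement of $n$ hyperplanes in general position in $\R^d$ has a point of hyperplane Tverberg depth at least $r$. Then so does every arrangement of $n$ hyperplanes whose normals span $\R^d$.
\end{lemma}

\begin{proof}
Write hyperplanes as $\ip ax=b$. Call a subfamily \emph{degenerate} if it has at most $d$ members and dependent vectors $a$, or $d+1$ members and dependent vectors $(a,b)$. Take a counterexample $A$ with the fewest degenerate subfamilies, and let $h$ belong to an inclusion-minimal one. Replacing $h$ by generic hyperplanes $h_i\to h$ lowers the number of degenerate subfamilies. So the perturbed arrangements have points $q_i$ with suitable partitions into $r$ parts, and we may assume that the partition does not depend on $i$.

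Positive depth means that a point lies in the convex hull of its orthogonal projections to the hyperplanes, which is a closed condition. So if the $q_i$ have a limit point, then $A$ is not a counterexample.

Otherwise we may assume that $\|q_i\|\to\infty$ and $q_i/\|q_i\|\to\theta$. Fix a large $i$, and consider the $r-1$ parts that do not contain $h_i$. Each of their hyperplanes that is not parallel to $\theta$ misses $q_i$, and its normal $u\in U_{q_i}$ has $\ip u\theta<0$. These normals cannot occur in a convex combination equal to $0$, so we can delete their hyperplanes from the parts. Now every point of the line $q_i+\R\theta$ has positive depth in these $r-1$ parts. Some hyperplane of $A$ is not parallel to $\theta$. It is unused, and at its intersection with the line it forms an $r$-th part. Again $A$ is not a counterexample.
\end{proof}

The lower bound comes from the moment curve. Examples of this type go back to Rousseeuw and Hubert \cite{RH1,RH2}, and we include the computation for completeness.

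\begin{lemma}\label{lem:moment}
For every $n\ge d$ there is an arrangement $A$ of $n$ hyperplanes in $\R^d$ with $\RD(A,q)\le\lfloor(n+d^2)/(d+1)\rfloor$ for all $q$.
\end{lemma}

\begin{proof}
Identify $\R^d$ with the monic real polynomials $P(X)$ of degree $d$, and take the hyperplanes $P(i)=0$ for $i=1,\dots,n$. They are in general position. By \eqref{eq:faces}, regression depth is maximized at a vertex $P$. Its $d$ roots cut the real line into $d+1$ open intervals, and one of these, $I$, contains at most $\lfloor(n-d)/(d+1)\rfloor$ of the numbers $1,\dots,n$.

According to whether $I$ is $(a,b)$, $(-\infty,a)$ or $(b,\infty)$, let $G$ be $P$ divided by $(X-a)(X-b)$, by $X-a$ or by $b-X$. Then $\deg G<d$, and $P(i)G(i)>0$ for every $i\notin I$ that is not a root of $P$. So the ray $\{P+\lambda G:\lambda\ge0\}$ meets or is parallel to at most $d+\lfloor(n-d)/(d+1)\rfloor$ hyperplanes.
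\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:center}]
First let $A$ be in general position. If $r\le d$, any $r$ hyperplanes have a common point and can serve as the parts. If $r>d$, apply Theorem \ref{thm:vertex} with $k=r-d$, and use the $d$ hyperplanes through the vertex as singleton parts. Unused hyperplanes can be added to any part. This requires
\[
(r-d)(d+1)+\binom{d+1}2=\sum_{i=0}^d(r-i)=r(d+1)-\binom{d+1}2
\]
hyperplanes in case (a), and $(r-d)(d+1)+d=r(d+1)-d^2$ in case (b). By Lemma \ref{lem:perturb}, the same bounds hold whenever the normals span $\R^d$.

If the normals span a subspace of dimension $d'<d$, we restrict $A$ to that subspace. There $\sum_{i=0}^{d'}\max(r-i,0)$ hyperplanes suffice. This is at most the corresponding sum for $d$. It is also at most $rd$, and $rd\le r(d+1)-d^2$ for $r\ge d^2$.

Lemma \ref{lem:moment} with $n=r(d+1)-d^2-1$ gives the lower bound on $N(r,d)$. For the corollary, take $r=\lfloor(n+d^2)/(d+1)\rfloor$ and use Lemma \ref{lem:moment} once more.
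\end{proof}

For small $r$ the upper bound of Theorem \ref{thm:main} can be the true value. Consider the five lines through the sides of a regular pentagon. At each vertex of this arrangement, the normals towards the other three lines lie in an open half-plane. So no point has regression depth $3$, and $N(3,2)=6$. This case has $r=d+1$, where our bounds are $2d+1$ and $\binom{d+2}2$. It leads to the following problem, which we leave open.

\begin{question}
How many hyperplanes in general position in $\R^d$ force a vertex in the interior of a simplex bounded by $d+1$ other hyperplanes? Is this number linear in $d$?
\end{question}

\begin{thebibliography}{99}
\bibitem{ABET} N. Amenta, M. Bern, D. Eppstein, and S.-H. Teng. Regression depth and center points. \emph{Discrete Comput. Geom.} 23 (2000), 305--323.
\bibitem{AK} S. Avvakumov and R. Karasev. The affine Tverberg theorem revisited. arXiv:2609.12483, 2026.
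\bibitem{Bar} I. B\'ar\'any. A generalization of Carath\'eodory's theorem. \emph{Discrete Math.} 40 (1982), 141--152.
\bibitem{Bro} F. E. Browder. On continuity of fixed points under deformations of continuous mappings. \emph{Summa Brasil. Math.} 4 (1960), 183--191.
\bibitem{Erd} P. Erd\H os. On extremal problems of graphs and generalized graphs. \emph{Israel J. Math.} 2 (1964), 183--190.
\bibitem{FZ} F. Frick and S. Zerbib. Colorful coverings of polytopes and piercing numbers of colorful $d$-intervals. \emph{Combinatorica} 39 (2019), 627--637.
\bibitem{Han} J. Han. Decision problem for perfect matchings in dense $k$-uniform hypergraphs. arXiv:1409.5931, 2014.
\bibitem{Kar08} R. N. Karasev. Dual theorems on central points and their generalizations. \emph{Sb. Math.} 199 (2008), 1459--1479. arXiv:0909.4915.
\bibitem{Kar11} R. N. Karasev. Tverberg-type theorems for intersecting by rays. \emph{Discrete Comput. Geom.} 45 (2011). arXiv:1007.3072.
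\bibitem{KM} R. Karasev and B. Matschke. Projective center point and Tverberg theorems. \emph{Discrete Comput. Geom.} 52 (2014). arXiv:1207.2204.
\bibitem{KKM} P. Keevash, F. Knox, and R. Mycroft. Polynomial-time perfect matchings in dense hypergraphs. \emph{Adv. Math.} 269 (2015). arXiv:1307.2608.
\bibitem{LS} A. Lopez and P. Sober\'on. Discrepancy theory, Tverberg's theorem, and regression depth. arXiv:2609.24775, 2026.
\bibitem{Miz} I. Mizera. On depth and deep points: a calculus. \emph{Ann. Statist.} 30 (2002), 1681--1736.
\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi. Perfect matchings in large uniform hypergraphs with large minimum collective degree. \emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.
\bibitem{RH1} P. J. Rousseeuw and M. Hubert. Depth in an arrangement of hyperplanes. \emph{Discrete Comput. Geom.} 22 (1999), 167--176.
\bibitem{RH2} P. J. Rousseeuw and M. Hubert. Regression depth. \emph{J. Amer. Statist. Assoc.} 94 (1999), 388--402.
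\bibitem{Sar} K. S. Sarkaria. Tverberg's theorem via number fields. \emph{Israel J. Math.} 79 (1992), 317--320.
\bibitem{Sch} P. Schnider. Enclosing depth and other depth measures. \emph{Combinatorica} 43 (2023).
\bibitem{SS} P. Schnider and P. Sober\'on. Combinatorial depth measures for hyperplane arrangements. \emph{SoCG 2023}, LIPIcs 258, 55:1--55:14. arXiv:2302.07768.
\bibitem{Tve} H. Tverberg. A generalization of Radon's theorem. \emph{J. London Math. Soc.} 41 (1966), 123--128.
\end{thebibliography}

\end{document}
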